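\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\x}{{\bf x}}
\newcommand{\Oh}{{\cal O}}
\newcommand{\N}{{\cal N}}
\newcommand{\topic}[1]{\smallskip\noindent{\bf\underline{#1:}}}
\newcommand{\piece}[1]{\smallskip\noindent{\it\underline{#1:}}}

\begin{document}

\title{SIMPLE: Sparse signals from Intensity Measurements\\
by Peeling Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\x\in\mathbb{C}^n$ have at most $k$ non-zero components. Cai, Bakshi,
Jaggi and Chen constructed a random matrix $A$ with $\Oh(k)$ rows such that,
with probability $1-o(1)$, $\x$ can be recovered up to a global phase from the
magnitudes $|A\x|$ in $\Oh(k\log k)$ arithmetic operations. We give a short,
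self-contained proof of their theorem. It uses only (a) the polarization
identity, (b) the fact that a non-zero linear form almost never vanishes, and
(c) one union bound over paths in a random graph. The decoder takes $\Oh(k)$
operations and fails with probability less than $1/(4k)$.
\end{abstract}

\section{Introduction}

\topic{Phase Retrieval}
Detectors in optics and crystallography record the magnitude of a wave and lose
its phase~\cite{Mil}. In the usual model, an unknown signal $\x\in\mathbb{C}^n$
is observed through the {\it intensity measurements} $|A\x|$, where
$A\in\mathbb{C}^{m\times n}$ and magnitudes are taken entry by entry.
Multiplying $\x$ by a complex number $\omega$ with $|\omega|=1$ does not change
these measurements. The goal is therefore to find $\omega\x$ for some such
$\omega$, that is, to find $\x$ {\it up to a global phase}. This can be done by
semidefinite programming~\cite{CSV} or, if $A$ may be designed, by reading off
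relative phases with the polarization identity~\cite{ABFM}.

\topic{Compressive Phase Retrieval}
Far fewer than $n$ measurements are needed when $\x$ is {\it $k$-sparse}, {\it
i.e.}, has at most $k\ll n$ non-zero components. The SUPER algorithm of Cai {\it
et al.}~\cite{SUPER} uses $\Oh(k)$ measurements and $\Oh(k\log k)$ operations.
It grows a set of components whose relative phases are known. Its analysis needs
the giant component theorem for random graphs, a quadratic equation that cancels
known components from a magnitude, concentration bounds carried through
$\Oh(\log\log k)$ stages, and a coupon collection argument.
PhaseCode~\cite{PhaseCode} grows such a set in $\Oh(k)$ time, but leaves a small
constant fraction of the components unrecovered.

Li and Nakos~\cite[Theorem~1]{LN} gave a simpler proof of the theorem
of~\cite{SUPER}. They hash the signal into buckets with $\Oh(\log k)$ non-zero
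components each, and solve every bucket with an algorithm from~\cite{Nak} based
on Prony's method. They then align the phases of the buckets using the
Erd\H{o}s--R\'enyi connectivity theorem, with separate measurements for each
scale of the support size and a vote over repetitions.

A second approach first recovers a vector of linear measurements up to a global
phase, and then runs a compressive sensing decoder. It appears in work of
Bandeira and Mixon~\cite{BM}, Iwen {\it et al.}~\cite{IVW} and Yapar {\it et
al.}~\cite{YPB}. The work closest to ours is the two-layer scheme of Pedarsani,
Lee and Ramchandran~\cite{PLR}, which recovers $\x$ from slightly more than $6k$
measurements. This approach moves the difficulty to the linear layer.
In~\cite{PLR} that layer is the peeling decoder of~\cite{LYPPR}, which is
analyzed by density evolution, martingale concentration and graph expansion.
Earlier peeling decoders, such as invertible Bloom lookup tables~\cite{GM} and
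SHO-FA~\cite{SHOFA} (see also~\cite{PR}), could be used instead. Their analyses
rest on the $2$-core of a random hypergraph or on expansion.

\subsection{Our Contribution}

We prove the main theorem of~\cite{SUPER} in the following slightly stronger
form.

\begin{thm}[Main theorem]\label{thm:main}
For all $1\le k\le n$ there are a random matrix $A\in\mathbb{C}^{m\times n}$ and
a deterministic decoder such that:
\begin{enumerate}
\item For each $k$-sparse $\x\in\mathbb{C}^n$, the decoder recovers $\x$ from
$|A\x|$, exactly up to a global phase, with probability greater than
$1-\frac{1}{4k}$ over $A$;
\item The matrix has $m=108k+1$ rows;
\item The decoder always stops after $\Oh(k)$ operations.
\end{enumerate}
\end{thm}

As in~\cite{SUPER}, an exact arithmetic operation, a comparison, a test of
whether a number is an integer, and a look-up in the stored description of $A$
each take unit time. The output is the list of non-zero components with their
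positions.

The parts of the algorithm are known. The two layers, and the use of one linear
measurement as a phase reference for all the others, are in~\cite{YPB,PLR}.
Peeling with a ratio test is in~\cite{SHOFA,PR,LYPPR}, and random weights are
used for that test in~\cite{LYPPR}. Linear decoding time can also be obtained by
combining these works.

Our contribution is the analysis. We show that peeling finishes by looking at
the end of a longest path (Lemma~\ref{lem:chain}). This two-paragraph argument
replaces all the random graph theory listed above. It also avoids the occupancy
and binomial estimates needed to count directly the sets on which peeling
stalls, as is done for small sets in~\cite{DW}. The idea of a union bound over
maximal paths is borrowed from the ``bicycle'' argument of Chv\'atal and Reed
for random 2-SAT~\cite{CR}. No result from any of these papers is assumed below.

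Section~\ref{sec:intuition} explains the idea.
Sections~\ref{sec:graph}--\ref{sec:reconstruction} give the graph, the
measurements and the decoder. Section~\ref{sec:parameter} records two
probabilities, and Section~\ref{sec:performance} uses them to finish the proof.

\begin{table}[tbh]
\centering
\begin{tabular}{c|l}
\hline
Notation & Definition\\
\hline\hline
$[n]$, $\iota$ & The set $\{1,\ldots,n\}$, and the imaginary unit.\\
\hline
$S$ & The support $\{j\in[n]:x_j\neq0\}$ of the fixed signal $\x$, so $|S|\le k$.\\
\hline
$\N(j)$ & The set of right nodes adjacent to the left node $j$.\\
\hline
$T_i$ & For $T\subseteq S$ and a right node $i$, the set $\{j\in T:i\in\N(j)\}$.\\
\hline
\end{tabular}
\caption{Notation}
\end{table}

\section{Overview/High-level Intuition}\label{sec:intuition}

\subsection{Pieces of the puzzle}

\piece{Reference}
A random linear combination $r$ of the components of a non-zero signal is almost
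surely non-zero. Interfering any other linear measurement with $r$ reveals its
phase relative to $r$.

\piece{Singletons}
Each component is sent to three random right nodes of a bipartite graph. A right
node holds a weighted sum of its components, and the same sum with each term
multiplied by its position. If the node has only one non-zero component, the
ratio of the two sums is the position of that component.

\piece{Chains}
A chain is a sequence of distinct non-zero components, each sharing a right node
with the one before it. In a sparse graph, long chains are exponentially
unlikely.

\subsection{Putting the pieces together}

The reference gives the decoder all the sums, rotated by one common phase. The
decoder then {\it peels}: it finds a singleton, subtracts its component from the
sums, and repeats. Suppose it gets stuck, and take a longest chain among the
remaining components. The last component shares each of its right nodes with
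another remaining component, yet the chain cannot be extended. So all three of
its random choices landed on right nodes already used by the chain. This is
unlikely for a short chain, and a long chain is unlikely in the first place.

\section{Graph Properties}\label{sec:graph}

We use a single random bipartite graph.
\begin{enumerate}
\item The left nodes are the positions $j\in[n]$, and the right nodes are the
elements $i\in[18k]$.
\item Each left node $j$ draws three right nodes uniformly at random, with
replacement. The set of nodes drawn is $\N(j)$, so $1\le|\N(j)|\le3$.
\item Each left node $j$ has a {\it weight} $g_j$, uniform on the real interval
$[1,2]$.
\end{enumerate}
All these choices are independent, and the pairs $(\N(j),g_j)$ form the stored
description of $A$.

For $T\subseteq S$ write $T_i=\{j\in T:i\in\N(j)\}$. The right node $i$ is a
{\it singleton} of $T$ if $|T_i|=1$. The one property we need is that every
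non-empty $T\subseteq S$ has a singleton. Section~\ref{sec:performance} shows
that this holds with high probability.

\section{Measurement Design}\label{sec:measurement}

Define the following linear forms in $\x$, where $i\in[18k]$:
\[
r=\sum_{j=1}^{n}g_jx_j,\qquad
u_i=\sum_{j:\,i\in\N(j)}g_jx_j,\qquad
v_i=\sum_{j:\,i\in\N(j)}j\,g_jx_j .
\]
The rows of $A$ are of two types.
\begin{enumerate}
\item \underline{Reference row}: One row measures $|r|$.
\item \underline{Interference rows}: For each of the $36k$ forms $y$ among the
$u_i$ and $v_i$, three rows measure $|y|$, $|y+r|$ and $|y+\iota r|$.
\end{enumerate}
Expanding the squares gives
\[
|y+r|^2=|y|^2+|r|^2+2\,\mathrm{Re}(y\bar r),\qquad
|y+\iota r|^2=|y|^2+|r|^2+2\,\mathrm{Im}(y\bar r).
\]
Hence, if $r\ne0$ and $\omega=\bar r/|r|$, then
\begin{equation}\label{eq:polar}
\omega y=\frac{|y+r|^2+\iota\,|y+\iota r|^2-(1+\iota)\left(|y|^2+|r|^2\right)}{2|r|}.
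\end{equation}
The right side involves only measured quantities, and the phase $\omega$ is the
same for every $y$.

\section{Reconstruction Algorithm}\label{sec:reconstruction}

\begin{enumerate}
\item \underline{Initialization}: If $|r|=0$, output the zero vector and stop.
Otherwise, compute $(U_i,V_i)=(\omega u_i,\omega v_i)$ for every right node $i$
by~\eqref{eq:polar}, and put all the right nodes in a queue.
\item \underline{Peeling}: While the queue is non-empty and fewer than $k$
components have been output, remove a node $i$ from the queue. Test whether
$U_i\ne0$ and $V_i/U_i\in[n]$. If so:
\begin{enumerate}
\item Set $\ell=V_i/U_i$ and $w=U_i$, and output $\hat x_\ell=w/g_\ell$.
\item For each $i'\in\N(\ell)$, subtract $(w,\ell w)$ from $(U_{i'},V_{i'})$ and
add $i'$ to the queue.
\end{enumerate}
\end{enumerate}
Components that are never output are zero in the estimate $\hat\x$.

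\begin{claim}[Peeling]\label{claim:peel}
Let $\x\neq0$, and fix a graph in which every non-empty $T\subseteq S$ has a
singleton. Then, with probability one over the weights, $r\neq0$ and
$\hat\x=\omega\x$.
\end{claim}

\begin{IEEEproof}
With probability one, $r\ne0$ and
\begin{equation}\label{eq:generic}
\sum_{j\in R}(j-\ell)\,g_jx_j\neq0
\qquad\text{for all $\ell\in[n]$ and all $R\subseteq S$ with $R\not\subseteq\{\ell\}$.}
\end{equation}
Indeed, each of these finitely many expressions is linear in the weights, and
some weight has a non-zero coefficient. Given the other weights, at most one
value of that weight makes the expression vanish. Fix weights for which none of
them vanishes.

Let $T$ be the set of positions in $S$ that have not yet been output. We show by
induction that between iterations every singleton of $T$ is in the queue, and
\begin{equation}\label{eq:invariant}
U_i=\omega\sum_{j\in T_i}g_jx_j,\qquad
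V_i=\omega\sum_{j\in T_i}j\,g_jx_j\qquad\text{for all }i .
\end{equation}
Both statements hold at the start, when $T=S$. Consider an iteration that
removes the node $i$.

By~\eqref{eq:invariant}, every singleton passes the test. So if $i$ fails, it
was not a singleton, and both statements persist.

If $i$ passes with ratio $\ell$, then $T_i\neq\emptyset$ because $U_i\ne0$. Also
$V_i-\ell U_i=0$, so $T_i=\{\ell\}$ by~\eqref{eq:generic}. Thus
$w=\omega g_\ell x_\ell$, and the output is $\hat x_\ell=\omega x_\ell$.
Deleting $\ell$ from $T$ changes $T_{i'}$ only for the nodes $i'\in\N(\ell)$,
which include $i$. Step~b) restores~\eqref{eq:invariant} at these nodes and puts
them in the queue. This completes the induction.

When the loop ends, either $k$ distinct positions of $S$ have been output, or
the queue is empty and $T$ has no singleton. In both cases $T=\emptyset$, so
$\hat\x=\omega\x$.
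\end{IEEEproof}

\section{Parameters Design}\label{sec:parameter}

The choice of three draws and $18k$ right nodes gives the following two bounds.
Let $j$ be a left node and $W$ a fixed set of right nodes.
\begin{itemize}
\item If $|W|\le3$, a union bound over the three draws gives
\begin{equation}\label{eq:meet}
\Pr[\N(j)\cap W\ne\emptyset]\le3\cdot\frac{3}{18k}=\frac1{2k}.
\end{equation}
\item If $|W|\le3t$, independence of the three draws gives
\begin{equation}\label{eq:inside}
\Pr[\N(j)\subseteq W]\le\left(\frac{3t}{18k}\right)^3=\left(\frac{t}{6k}\right)^3.
\end{equation}
\end{itemize}

\section{Performance of Algorithm (Proof of Main Theorem)}\label{sec:performance}

\topic{Number of measurements}
There are $1+3\cdot36k=108k+1$ rows.

\topic{Decoding complexity}
Initialization takes $\Oh(k)$ operations. The queue starts with $18k$ nodes, and
each of the at most $k$ outputs adds at most three. So there are at most $21k$
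iterations, each taking $\Oh(1)$ operations.

\topic{Correctness}
If $\x=0$, then $r=0$ and the output is correct. Otherwise, by
Claim~\ref{claim:peel}, the following lemma completes the proof of
Theorem~\ref{thm:main}.

\begin{lem}[Longest chain]\label{lem:chain}
The probability that some non-empty $T\subseteq S$ has no singleton is less than
$1/(4k)$.
\end{lem}

\begin{IEEEproof}
Suppose $T$ is such a set. Take a longest sequence $j_1,\ldots,j_{t+1}$ of
distinct elements of $T$ in which consecutive terms have a common neighbor. No
neighbor of $j_{t+1}$ is a singleton, so each is also adjacent to another
element of $T$. That element is among $j_1,\ldots,j_t$, since otherwise we could
append it. Hence $t\ge1$ and
\begin{equation}\label{eq:witness}
\N(j_s)\cap\N(j_{s-1})\ne\emptyset\quad(2\le s\le t),\qquad
\N(j_{t+1})\subseteq\N(j_1)\cup\cdots\cup\N(j_t).
\end{equation}

Now fix $t\ge1$ and one of the at most $k^{t+1}$ sequences of $t+1$ distinct
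elements of $S$. Reveal the independent sets $\N(j_1),\ldots,\N(j_{t+1})$ in
order. Given the earlier sets, \eqref{eq:meet} bounds the probability of each of
the $t-1$ intersections in~\eqref{eq:witness}, and \eqref{eq:inside} bounds that
of the inclusion. So the probability that any sequence
satisfies~\eqref{eq:witness} is at most
\[
\sum_{t\ge1}k^{t+1}\left(\frac1{2k}\right)^{t-1}\left(\frac t{6k}\right)^3
=\frac1{108k}\sum_{t\ge1}\frac{t^3}{2^t}
=\frac{26}{108k}<\frac1{4k}.
\]
\end{IEEEproof}

\piece{Smaller error probability}
Fix $d\ge3$, and use $d$ draws per left node and $2d^2k$ right nodes. For
$|W|\le d$ and $|W|\le dt$ respectively, the bounds~\eqref{eq:meet}
and~\eqref{eq:inside} become $1/(2k)$ and $(t/(2dk))^d$. The same sum is then
$\Oh(k^{2-d})$. So the error probability can be made any fixed inverse power of
$k$, still with $\Oh(k)$ measurements and operations.

\section{Conclusion}

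Exact compressive phase retrieval with $\Oh(k)$ measurements and $\Oh(k)$
operations follows from one reference measurement, one random graph and one
union bound. The short proof has a cost in the constant, which is much larger
than that of~\cite{PLR}. Also, the rows involving the reference are dense, so
$A$ is a sparse matrix plus a matrix of rank one. Like the theorem
of~\cite{SUPER}, Theorem~\ref{thm:main} concerns noiseless measurements and
exact arithmetic.

\end{document}
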